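\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\oR}{\overline R}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
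\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Dolbeault cohomology of manifolds with compact group action]{Dolbeault cohomology of complex manifolds with compact group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the basic Dolbeault algebra of the canonical foliation on a compact complex manifold on which a compact connected Lie group acts with defect at most one, and prove the Hodge decomposition for it. Krutowski and Panov did this for torus actions of defect zero, that is, maximal torus actions. The bound on the defect is optimal. There is also a converse: when a Borel subgroup of the complexified group has an open orbit, the basic Hodge numbers are diagonal if and only if the manifold admits an action of defect zero. For actions of arbitrary defect we obtain a vanishing theorem and a presentation of the basic cohomology ring, provided that the foliation is Fujiki and has a fixed leaf.
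\end{abstract}

\maketitle

\section{Introduction}
The \emph{canonical foliation} $\F$ of a compact complex manifold $M$ is generated by the largest complex subspace $\fr$ in the Lie algebra $\ft$ of a maximal compact torus $T\subset\Aut(M)$. It was defined in this generality by Ishida and Kasuya~\cite{IK}. On a Calabi--Eckmann manifold it is the fibration over a product of projective spaces, and on a typical moment-angle manifold most of its leaves are not closed. Although $M$ is usually not K\"ahler, the basic cohomology of $\F$ may still have a Hodge decomposition.

The best understood case is that of a \emph{maximal} torus action, that is, an effective action with $\dim T+\dim T_x=\dim M$ for some $x$. These actions were classified by Ishida~\cite{Is}. Answering questions of Battaglia and Zaffran~\cite{BZ}, Ishida, Krutowski and Panov~\cite{IKP} found the basic cohomology ring, and Krutowski and Panov~\cite[Theorems 4.11 and 5.1]{KP} proved the Hodge decomposition. They showed that $H^{*,*}_\F(M)$ is concentrated on the diagonal and is the quotient of a Stanley--Reisner ring by linear forms. Lin and Yang~\cite{LY} proved a vanishing theorem for Hamiltonian torus actions of any dimension, assuming the foliation to be transversely K\"ahler. More recent work~\cite{Th,KLLM} makes the ordinary Dolbeault cohomology explicit for classes of LVMB-manifolds, all of which carry maximal torus actions.

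Here we drop the commutativity of the group and relax maximality as far as possible. Let a compact connected Lie group $K$ act on $M$ by biholomorphisms, with principal isotropy group $K_*$. Define the \emph{defect} of the action by
\begin{equation}\label{defect}
 \delta(M,K)=\dim M/K+\rk K_*-\max_{x\in M}\rk K_x .
\end{equation}
This nonnegative integer depends only on the smooth action. It is a variant of the homogeneity rank of P\"uttmann~\cite{Pu}. An effective torus action has defect zero exactly when it is maximal. Since $\delta(M,K)\le\dim M/K$, every action of cohomogeneity one has defect at most one.

The main results are Theorems~\ref{main} and~\ref{ring}. If $\delta(M,K)\le1$, then the basic cohomology of $\F$ has a Hodge decomposition, $H^{p,q}_\F(M)=0$ for $p\ne q$, and
\begin{equation}\label{presentation}
 H^{*,*}_\F(M)\cong H^*_T(M)/J,
\end{equation}
where $J$ is the ideal generated by $(\ft/\fr)^*$. The ring $H_T^*(M)$ takes the place of the Stanley--Reisner ring, and we describe it by explicit congruences. No K\"ahler, algebraicity or rationality assumption is made. The Hodge decomposition can fail for defect two in every complex dimension greater than one (Example~\ref{sharp}).

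Theorem~\ref{main} includes a converse. Call $M$ \emph{spherical} if, for some $K$, a Borel subgroup of $K^\C$ has an open orbit. Then $M$ admits an action of defect zero if and only if it is spherical and $H^{0,1}_\F(M)=0$. On a spherical manifold the vanishing of this one group therefore forces all off-diagonal basic Hodge numbers to vanish. Among the non-abelian actions covered, two kinds are classical: transitive actions (Wang~\cite{Wa}, Pittie~\cite{Pi}), and actions on projective spherical varieties (Huckleberry and Wurzbacher~\cite{HW}, Brion~\cite{Bri}).

Actions of arbitrary defect are treated in Section~\ref{secfujiki}. If $\F$ is a Fujiki foliation in the sense of~\cite{KP}, then it becomes transversely K\"ahler after equivariant blow-ups (Theorem~\ref{fujiki}). For canonical foliations this gives the bimeromorphic form of the Fujiki condition asked for in~\cite[Remark~3.4]{KP}. If moreover $K$ contains $T$ and some $T$-orbit is a leaf, then \eqref{presentation} holds as an isomorphism of graded algebras, and $H_\F^{p,q}(M)=0$ for $|p-q|>\delta(M,K)/2$ (Theorem~\ref{general}).

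In Section~\ref{secspherical} we show that both of these hypotheses hold, after enlarging $K$, when $\delta(M,K)\le1$. The argument passes to a slice with a maximal torus action, to which we apply Ishida's classification and the subdivision theorem of~\cite{KP}. The last section gives a model with an explicit differential for the ordinary Dolbeault cohomology (Theorem~\ref{model}).

\section{Preliminaries: central foliations and compact group actions}\label{secprelim}
Throughout, $M$ is a compact connected complex manifold, groups act by biholomorphisms, and cohomology has complex coefficients. We write $\dim$ for real dimension. An action of a compact connected group $K$ extends to a holomorphic action of $G=K^\C$. For a subspace $\fa\subset\fg$, the space of values of its vector fields at $x$ is denoted by $\fa x$. Resolution of singularities and principalisation of ideals are used in their canonical form~\cite{BM}, so all centres of blow-ups are smooth and invariant.

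\subsection{Central foliations}
Let $\fr_M$ be the set of holomorphic vector fields $\xi$ such that $\exp(\C\xi)$ is relatively compact in $\Aut(M)$. Liouville's theorem, applied to $\Ad\exp(z\xi)$, shows that $\xi$ is central. Hence $\fr_M$ is a complex subspace, equal to $\ft\cap i\ft$ for every maximal compact torus. A nonzero $\xi\in\fr_M$ has no zeros: at a zero the isotropy representation of $\exp(\C\xi)$ would be trivial, again by Liouville's theorem, while this group preserves a metric.

Thus every complex subspace $\fr\subset\fr_M$ defines a holomorphic foliation $\F$, called \emph{central}~\cite{IK}. The canonical foliation corresponds to $\fr=\fr_M$. Let $n$ be the complex codimension of $\F$ and let $\oR$ be the closure of $\exp\fr$. A form or a current is \emph{basic} if it is $\oR$-invariant and its contractions with $\fr$ vanish.

Fix a complex basis of $\fr$ and an $\oR$-invariant Hermitian metric. The components $\theta_j$ of the orthogonal projection $TM\to\fr$ are invariant $(1,0)$-forms with basic differentials. Put
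\[
 \chi=\prod_j i\theta_j\wedge\bar\theta_j,\qquad \int_{M/\F}\eta=\int_M\eta\wedge\chi\quad\text{for }\eta\in\Omega_\F^{2n}(M).
\]
This integral is independent of the metric and vanishes on differentials of basic forms. So $\F$ is a homologically orientable Hermitian foliation. The basic cohomology of such a foliation satisfies Poincar\'e and Serre duality, and also the hard Lefschetz theorem if the foliation is transversely K\"ahler~\cite{EH,EK}. We denote by $\omega_0$ a basic $(1,1)$-form that is positive on $TM/T\F$.

Let $T\subset\Aut(M)$ be a compact torus containing $\oR$. For a subspace $\fr\subset\fa\subset\ft$ set
\[
 M^\fa=\{x\in M\colon \fa\subset\ft_x+\fr\}.
\]
We have $\ft_x\cap\fr=0$, and the isotropy algebras of points near $x$ lie in $\ft_x$. Hence near $x\in M^\fa$ the set $M^\fa$ is the zero set of $\fa\cap\ft_x$. Its components are therefore compact complex submanifolds that are unions of leaves. The \emph{transverse dimension} of a component is the complex codimension of the leaves in it. The leaves in $M^\ft$ are called \emph{fixed}; each of them is a $T$-orbit.

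Let $\cS=\C[\ft/\fr]\subset H^*(BT)$, and let $J\subset H_T^*(M)$ be the ideal generated by the linear forms in $\cS$.

\subsection{The defect}
Let $\cN_x=T_xM/\fk x$ be the slice representation at $x$. The next inequality is due to Bredon~\cite[\S IV.5]{Bre}.

\begin{lemma}\label{bredon}
If $S$ is a maximal torus of $K_x$, then $\dim\cN_x^S\le\dim M/K+\rk K_*-\rk K_x$.
\end{lemma}
\begin{proof}
By the slice theorem it is enough to treat the origin of an orthogonal representation $\cN$ of $K$. We use induction on $\dim\cN$, the case $\cN=0$ being trivial. The slice at $v\ne0$ is $\R v\oplus\cN'$, and $\dim\cN/K=1+\dim\cN'/K_v$. If $\cN^S\neq0$, take $v\in\cN^S$. Then $S\subset K_v$ and $\dim(\cN')^S=\dim\cN^S-1$. Otherwise take $v$ in an irreducible $S$-submodule, so that $\rk K_v\ge\rk K-1$. In both cases the inequality follows from the one for $\cN'$.
\end{proof}

The following is a form of Panyushev's formulae for complexity and rank~\cite{Pa}.

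\begin{lemma}\label{complexity}
Let $X$ be a smooth irreducible algebraic $G$-variety, and let $c$ be the complex codimension of a generic orbit of a Borel subgroup. Then $\dim X/K+\rk K_*=\rk K+2c$.
\end{lemma}
\begin{proof}
The local structure theorem~\cite[\S4]{Ti} provides a parabolic subgroup $P=P_uL$, an algebraic subgroup $[L,L]\subset L_0\subset L$, and a smooth $L$-stable subvariety $Z\cong L/L_0\times C$ such that $P_u\times Z\to X$ is an open embedding. Here $L$ acts trivially on $C$, and $\dim_\C C=c$. We may assume $L=(K\cap L)^\C$.

Let $\lambda$ be a one-parameter subgroup of the centre of $L$ with positive weights on $\fp_u$. As $t\to\infty$, the subspace $\Ad(\lambda(t))\fk$ tends to $(\fk\cap\fl)\oplus\fp_u$. For $z\in Z$, this limit meets $\fg_z$ in $\fk\cap\fl_0$ and maps onto $T_zX/T_zZ$. So for large $t$ the point $z'=\lambda(t)^{-1}z$ satisfies $\fk_{z'}=\fk\cap\fl_0$ and $\fk z'+T_{z'}Z=T_{z'}X$. The same holds at nearby points of $Z$, so $\fk\cap\fl_0$ is a principal isotropy algebra. With $r=\dim_\C L/L_0$ we obtain $\rk K_*=\rk K-r$ and $\dim X/K=r+2c$.
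\end{proof}

\begin{rmk}\label{lift}
A torus acting linearly on a complex projective space has a fixed point. Hence, under blow-ups with smooth invariant centres, fixed points of tori lift to fixed points. In particular, fixed leaves lift to fixed leaves and the defect does not change.
\end{rmk}

\section{Fujiki foliations with torus action}\label{secfujiki}
Following~\cite{KP}, we call $(M,\F)$ a \emph{Fujiki foliation} if it is the image, under a holomorphic foliated map, of a homologically orientable transversely K\"ahler foliation on a compact complex manifold. Its basic cohomology then has a Hodge decomposition~\cite[Theorem~3.3]{KP}. For the foliation by points, the next theorem is due to Varouchas~\cite{Va} and to Demailly and P\u aun~\cite{DP}, and we adapt their methods.

\begin{thm}\label{fujiki}
Let $\F$ be a central foliation on $M$, and let $K\subset\Aut(M)$ be a compact connected group containing $\oR$. The following are equivalent:
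\begin{itemize}
\item[(a)] $\F$ is a Fujiki foliation;
\item[(b)] there is a closed basic $(1,1)$-current $\Theta\ge\omega_0$;
\item[(c)] there is a composition $\sigma\colon\widehat M\to M$ of blow-ups with smooth $K$-invariant centres such that the foliation $\widehat\F$ generated by $\fr$ on $\widehat M$ is transversely K\"ahler.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (c) implies (a). We may assume $n>0$.

(a)$\Rightarrow$(b). Let $f\colon(M',\F')\to(M,\F)$ be as in the definition. Let $\omega$ be the transverse K\"ahler form and $n+t$ the complex codimension of $\F'$. The foliated integral $\int_{M'/\F'}$ vanishes on exact basic forms and is positive on nonzero nonnegative basic forms of top degree; see~\cite{EH} and~\cite[Lemma~2.1]{KP}.

Given a form $\beta$ on $M$, average it over $\oR$ and contract it with an oriented real basis of $\fr$. The result $\beta_\F$ is basic. This operation commutes with $d$ and with multiplication by basic forms, and it preserves positivity. Therefore
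\[
 \Theta(\beta)=\int_{M'/\F'}f^*\beta_\F\wedge\omega^{t+1}
\]
is a closed positive basic $(1,1)$-current. The same formula with $\omega^t$ defines a closed current of degree zero, that is, a constant $c$. We have $c>0$, as $f$ is a submersion somewhere. By compactness $\omega\ge\varepsilon f^*\omega_0$ for some $\varepsilon>0$. Hence $\Theta\ge\varepsilon c\,\omega_0$, and we rescale.

(b)$\Rightarrow$(c). We use Demailly's regularisation~\cite[Proposition~3.7 and its proof]{De}. Suppose that $\alpha+\ddb\varphi\ge\gamma$ on a compact Hermitian manifold $(M,\omega_M)$, with $\alpha,\gamma$ smooth, and let $\varepsilon>0$. Then for large $k$ there is a function $\varphi_k$ with $\alpha+\ddb\varphi_k\ge\gamma-\varepsilon\omega_M$, smooth outside the zero set of the multiplier ideal $\mathcal I(k\varphi)$. Locally $\varphi_k=\frac1k\log\sum|g_j|^2+O(1)$, where the $g_j$ generate this ideal.

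Write $\Theta=\alpha+\ddb\varphi$ with $\alpha$ smooth. After averaging and rescaling, $\alpha$, $\varphi$, $\omega_0$ and the $\theta_j$ are $K$-invariant. Then $\ddb\varphi$ is basic, and hence so is $\alpha$. Apply the regularisation with $\gamma=\omega_0$, $\varepsilon=\frac12$ and $\omega_M=\omega_0+\sum i\theta_j\wedge\bar\theta_j$.

Let $\sigma\colon\widehat M\to M$ principalise the $K$-invariant ideal $\mathcal I(k\varphi)$. Let $|s|$ be an invariant norm of the canonical section of the resulting divisor. Off this divisor, $\widehat\alpha=\sigma^*\alpha+\frac1k\ddb\log|s|^2$ is the restriction of a smooth closed basic form on $\widehat M$. The bounded function $\psi=\sigma^*\varphi_k-\frac1k\log|s|^2$ satisfies
\[
 \widehat\alpha+\ddb\psi\ge\sigma^*(\omega_0-\tfrac12\omega_M)
\]
off the divisor, and so extends with the same inequality. Average $\psi$ over $K$. The left side becomes basic, and evaluating on vector fields annihilated by the $\sigma^*\theta_j$ shows that it is at least $\frac12\sigma^*\omega_0$.

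For a suitable exceptional divisor with canonical section $s'$ and a suitable invariant norm, the smooth basic form extending $\ddb\log|s'|^2$ is positive on $\Ker d\sigma$. Adding a small multiple of it gives a closed basic current with locally bounded potentials that dominates a transversely positive form. Its multiplier ideals are trivial. A second regularisation with small $\varepsilon$, followed by averaging, therefore gives a smooth transverse K\"ahler form.
\end{proof}

For transversely K\"ahler foliations with a Hamiltonian action, the next theorem is due to Lin and Yang~\cite{LY}; part (a) goes back to Carrell and Lieberman~\cite{CL}. The proof combines Theorem~\ref{fujiki} with three classical devices: Frankel's construction of a moment map, the Blanchard--Deligne degeneration argument, and Gaussian localisation.

\begin{thm}\label{general}
Let $\F$ be a central Fujiki foliation on $M$, and let $T\supset\oR$ be a compact torus in $\Aut(M)$ with a fixed leaf. Let $d$ be the largest transverse dimension of a component of $M^\ft$. Then:
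\begin{itemize}
\item[(a)] $H^{p,q}_\F(M)=0$ for $|p-q|>d$;
\item[(b)] $H_T^*(M)$ is a free $\cS$-module, and $H^*_\F(M)\cong H^*_T(M)/J$ as algebras;
\item[(c)] if $T$ is a maximal torus of a compact connected $K\subset\Aut(M)$, then $2d\le\delta(M,K)$.
\end{itemize}
\end{thm}
\begin{proof}
We may assume $n>0$ in (a) and (b); for $n=0$ the manifold is a single leaf and $\ft=\fr$. Choose $\xi\in\ft$ outside the finitely many proper subspaces of the form $\ft_x+\fr$, and let $\Xi$ be its $(1,0)$-part. We consider two spectral sequences.

The first is that of the differential $D=\db+\iota_\Xi$ on basic forms, filtered by holomorphic degree. It has $E_1=H_\F^{*,*}(M)$. The second is that of the Cartan complex $\C[\ft]\otimes\Omega(M)^T$, filtered by the powers of the ideal generated by $(\ft/\fr)^*$. The quotient by this ideal is $\C[\fr]\otimes\Omega(M)^T$, whose cohomology is $H_\F^*(M)$ by Cartan's theorem on locally free actions~\cite[Chapter~5]{GS}. So here $E_1=\cS\otimes H_\F^*(M)$. In both sequences $d_r$ lowers the degree of a basic class by $2r-1$.

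We claim that both degenerate at $E_1$. Take $\sigma\colon\widehat M\to M$ from Theorem~\ref{fujiki}, with a $T$-invariant transverse K\"ahler form $\omega$. The map $\sigma^*$ preserves the foliated integral, so by duality it is injective on both $E_1$-terms. It therefore suffices to prove the claim on $\widehat M$, which has a fixed leaf by Remark~\ref{lift}.

Let $\zeta\in\ft$ and let $\alpha$ be a closed $T$-invariant basic $1$-form. The function $\alpha(\zeta)$ is constant and vanishes on a fixed leaf. Contracting $\alpha\wedge\omega^n=0$ gives $\iota_\zeta\omega\wedge\alpha\wedge\omega^{n-1}=0$. By hard Lefschetz and duality, $\iota_\zeta\omega=d\mu_\zeta$ for a $T$-invariant function $\mu_\zeta$, which we choose linear in $\zeta\in\ft/\fr$. In particular $\iota_\Xi\omega=\db\mu_\xi$. Thus $\omega$ extends to a cocycle in both complexes, and multiplication by $[\omega]$ commutes with all $d_r$.

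Suppose $E_r=E_1$ and let $a$ be a primitive class of degree $k\le n$. Then $[\omega]^{n-k+1}d_ra=0$. Multiplication by $[\omega]^{n-k+1}$ is injective in degrees less than $k$, so $d_ra=0$. The Lefschetz decomposition gives $d_r=0$. This proves the claim, and (b) follows.

For (a), take $a\in H_\F^{p,q}(M)$ and $b\in H_\F^{n-p,n-q}(M)$, and put $k=|p-q|$. By the claim, their representatives extend to $D$-closed forms with components of bidegrees $(p-j,q-j)$ and $(n-p-j,n-q-j)$, $j\ge0$. The product $\eta$ of these forms has only components of bidegree $(j,j)$ with $j\ge k$. Let $\lambda$ be the basic $(1,0)$-form dual to $\Xi$ in the transverse metric, so that $D\lambda=|\Xi|^2+\db\lambda$. The top component of a $D$-exact form has zero integral. Hence for all $s>0$
\[
 \int_{M/\F}ab=\int_{M/\F}\eta\, e^{-sD\lambda}
 =\sum_{j=0}^{n-k}\frac{(-s)^j}{j!}\int_{M/\F}e^{-s|\Xi|^2}\,\eta\wedge(\db\lambda)^j .
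\]
By the choice of $\xi$ and the slice theorem, the transverse norm $|\Xi|$ is bounded below by a positive multiple of the distance to $M^\ft$. So the right side is $O(s^{n-k}s^{d-n})$ as $s\to\infty$. If $k>d$, the integral vanishes for every $b$, and $a=0$ by Serre duality.

For (c), note that $\rk K_y\le\rk K-\dim\fr$ for all $y$, since $\fr$ is central and acts locally freely. Equality holds at $x\in M^\ft$, and $\ft_x$ is the Lie algebra of a maximal torus $S$ of $K_x$. As $\ft=\ft_x\oplus\fr$, we have $\fk^S=\ft$. Therefore $\cN_x^S=T_x(M^\ft)/\fr x$, and Lemma~\ref{bredon} applies.
\end{proof}

\section{The canonical foliations on spherical manifolds}\label{secspherical}
From now on $\F$ is the canonical foliation and $\fr=\fr_M$.

\subsection{A local model for actions of defect at most one}

\begin{proposition}\label{local}
Suppose $\delta=\delta(M,K)\le1$. Let $x$ be a point with $\rk K_x$ maximal, and put $V=T_xM/\fg x$.
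\begin{itemize}
\item[(a)] Let $Q$ be the identity component of the normaliser of $\fg_x$ in $G$. Then $Qx$ is a compact complex torus on which $Q$ acts by translations. It is an orbit of a maximal algebraic torus of $G$.
\item[(b)] There is a connected algebraic subgroup $G_1$ with $K_x^0\subset G_1\subset G_x$, acting algebraically on $V$, such that a Borel subgroup of $G$ has an open orbit in $X=G\times_{G_1}V$. As a real $K_x^0$-module, the tangent space of $X$ at $x_0=[1,0]$ is $T_xM\oplus\R^e$, where $e=\rk K-\rk K_x-\delta$.
\item[(c)] A Borel subgroup of $G$ has an open orbit in $M$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $S$ be a maximal torus of $K_x$, let $K'$ be its centraliser in $K$, and put $G'=(K')^\C$. Let $F$ be the component of $M^S$ through $x$. Since $\rk K_x$ is maximal, all isotropy algebras of $K'$ on $F$ equal $\fs$. So all $K'$-orbits in $F$ have the same codimension $\epsilon=\dim\cN_x^S$, and $\epsilon\le\delta\le1$ by Lemma~\ref{bredon}. A complex subspace of real codimension at most one is the whole space. Hence all $G'$-orbits in $F$ are open, and $F=G'x$.

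We now use the normaliser fibration of Borel--Remmert and Tits. The normaliser $P'$ of $\fg'_x$ in $G'$ is algebraic and cocompact, hence parabolic. Choose a maximal torus $T_1$ of $K'\cap P'$; it is a maximal torus of $K$. As $\fg'=\fk'+\fp'$, the real $T_1$-module
\begin{equation}\label{small}
 \fp'/(\fg'_x+\fk'\cap\fp')\cong\fg'/(\fg'_x+\fk')
\end{equation}
has dimension $\epsilon\le1$, so it is trivial.

Suppose that a root space $\fg_\alpha\subset\fp'$ does not lie in the ideal $\fg'_x$. If $\fg_{-\alpha}\not\subset\fp'$, then $\fg_\alpha$ embeds in~\eqref{small}. If $\fg_{-\alpha}\subset\fp'$, then $\fg_{-\alpha}\not\subset\fg'_x$ as well, and $\fk'$ accounts for only two of the four real dimensions of $\fg_\alpha\oplus\fg_{-\alpha}$. Both cases are impossible, so $\fp'=\ft_1^\C+\fg'_x$. It follows that $T_1^\C x=P'x$ is a fibre of $F\to G'/P'$, and is compact.

Thus $T_1^\C\cap G_x$ is cocompact, and so Zariski dense, in $T_1^\C$. Consequently $T_1^\C$ normalises $\fg_x$, and
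\[
 \fg_x=\fc\oplus\bigoplus_{\alpha\in\Psi}\fg_\alpha,\qquad \fc\subset\ft_1^\C,\quad\fc\cap\ft_1=\fs,
\]
for a closed set of roots $\Psi$. By~\eqref{small}, $\dim\fc/\fs^\C=\rk K-\rk K_x-\epsilon$.

Suppose that $\fg_\alpha$ normalises $\fg_x$ and $\alpha\notin\Psi$. Then $\alpha$ vanishes on $\fc$, so it is a root of $G'$. Since $\Psi$ contains all roots of $\fp'$, we get $-\alpha\in\Psi$. Then $[\fg_\alpha,\fg_{-\alpha}]\subset\fc$, although $\alpha$ is nonzero on this line. This contradiction shows that $\fq=\ft_1^\C+\fg_x$, and (a) follows.

(b) Put $\fg_1=\fs^\C\oplus\bigoplus_{\alpha\in\Psi}\fg_\alpha$. This is the semidirect sum of $\fk_x^\C$ and the nilpotent ideal spanned by the $\fg_\alpha$ with $\alpha\in\Psi$, $-\alpha\notin\Psi$. So it is the Lie algebra of a connected algebraic subgroup $G_1\subset G_x$. For each root $\alpha$ there is $\gamma\in T_1^\C\cap G_x$ with $|\alpha(\gamma)|\ne1$. Conjugation by $\gamma$ shows that $\fg_\alpha$ acts nilpotently on $V$ for $\alpha\in\Psi$. By Lie's theorem the whole ideal acts nilpotently, so $V$ is an algebraic $G_1$-module.

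As a $K_x^0$-module, $T_{x_0}X\cong T_xM\oplus\fg_x/\fg_1$. The last summand is trivial because $S$ acts on it trivially, and its dimension is $\rk K-\rk K_x-\epsilon$. By the slice theorem, $X$ and $M$ have the same principal isotropy algebra, and
\[
 \dim X/K=\dim M/K+\rk K-\rk K_x-\epsilon .
\]
Lemma~\ref{complexity} now gives $2c=\delta-\epsilon\le1$. Hence $c=0$ and $\epsilon=\delta$.

(c) By (b), there are a Borel subalgebra $\fb$ and $v\in V$ with $\fb+\fg_1=\fg$ and $(\fb\cap\fg_1)v=V$. Choose $\xi_i\in\fb$ whose values at $x$ form a basis of $\fg x$. Choose $\eta_j\in\fb\cap\fg_1$ such that the $\eta_jv$ form a basis of $V$. Let $y(t)$ be a curve with $y(0)=x$ whose velocity at $0$ projects to $v$. As $t\to0$, the vectors $\xi_i(y(t))$ and $t^{-1}\eta_j(y(t))$ tend to a basis of $T_xM$. So $\fb y(t)=T_{y(t)}M$ for small $t\ne0$.
\end{proof}

\subsection{The slice}
In the rest of this section we assume that a Borel subgroup $B\subset G$ has an open orbit in $M$, and $T$ denotes the maximal torus $K\cap B$ of $K$. An open orbit of a connected complex Lie group in a connected complex manifold is the complement of a proper analytic subset, so it is unique and dense.

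\begin{constr}\label{slice}
Let $O\subset M$ be the open $G$-orbit. The map $y\mapsto\fg_y$ sends $O$ onto a spherical homogeneous variety $G/N$ in a Grassmannian of $\fg$. It is meromorphic on $M$, being given by the kernel of the bundle map $M\times\fg\to TM$. Choose a smooth projective toroidal completion $W$ of $G/N$, see~\cite[\S29]{Ti}. Resolving the indeterminacy, we obtain a composition $M'\to M$ of equivariant blow-ups and a holomorphic equivariant map $\pi\colon M'\to W$.

We use the structure theorem for toroidal varieties, see~\cite[\S29]{Ti} or~\cite[Theorem~2.4.1]{Pe}. There are a parabolic subgroup $P=P_uL\supset B$ and a $P$-stable Zariski open subset $W^\circ\cong P_u\times Z$ of $W$. Here $Z$ is $L$-stable, $[L,L]$ acts on it trivially, and every $G$-orbit of $W$ meets $Z$ in exactly one $L$-orbit. We may assume $T^\C\subset L$. Then $B\cap L=T^\C U_L$ with $U_L\subset[L,L]$.

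Put $Z'=\pi^{-1}(Z)$. Then $\pi^{-1}(W^\circ)\cong P_u\times Z'$, and the $G$-translates of this open set cover $M'$. In particular $Z'$ is smooth and connected. Its closure is an irreducible component of $\pi^{-1}(\overline Z)$. Let $Y$ be the canonical desingularisation of this closure. It is a compact complex manifold with an action of $T^\C$, and it contains $Z'$ as a Zariski open subset.

Choose $y_0\in Z'$ in the open $B$-orbit and put $H=G_{y_0}$. We take $N$ to be the stabiliser of $\pi(y_0)$, that is, the normaliser of $\fg_{y_0}$. Finally, let
\[
 \Gamma=T^\C/(T^\C\cap H),
\]
let $\widetilde T$ be the maximal compact subgroup of $\Gamma$, and write $\Gamma/\widetilde T\cong\R^\ell$.
\end{constr}

\begin{lemma}\label{centre}
\textup{(a)} $O\cap Z'=T^\C y_0$, so $\Gamma$ acts on $Y$ with a free open orbit.

\textup{(b)} $N/H$ is a closed subgroup of $\Gamma$. Its identity component $A$ acts on $M'$ and on $M$, commuting with $G$ and preserving the fibres of $\pi$.

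\textup{(c)} If $A_c$ is the maximal compact subgroup of $A$, then $\fa=\fa_c+i\fa_c$ and $\fr=\fa_c\cap i\fa_c=\tilde\ft\cap i\tilde\ft$.
\end{lemma}
\begin{proof}
All points of $N/H^0\subset G/H^0$ have isotropy algebra $\fg_{y_0}$, so they lie in the open $B$-orbit of $G/H^0$. Hence $N=(B\cap N)H^0$, and $N/H^0$ is solvable. The connected perfect group $[L,L]\subset N$ therefore lies in $H^0$. Since $B\cap N=(T^\C\cap N)U_L$, we get $N=(T^\C\cap N)H^0$. Thus
\[
 N/H=(T^\C\cap N)/(T^\C\cap H)\subset\Gamma .
\]
As $G/N$ meets $Z$ in a single $T^\C$-orbit, (a) follows.

The group $N/H$ acts on $O=G/H$ by right translations. On $P_u\times T^\C y_0$ this is the action of a subgroup of $\Gamma$ on the second factor. So it extends to $P_u\times Z'$, and by $G$-equivariance to $M'$. The vector fields of $\fa$ descend to $M$ by Hartogs' theorem. This proves (b).

We have $\fa=\fa_c+i\fa_c$ because $A$ is a quotient of the algebraic torus $(T^\C\cap N)^0$. The quotient of $\Gamma$ by $N/H$ is also an algebraic torus, so it has no nontrivial relatively compact complex one-parameter subgroups. Therefore $\tilde\ft\cap i\tilde\ft=\fa_c\cap i\fa_c\subset\fr$. Conversely, $\oR$ commutes with $G$, so it acts on $O$ through a compact connected subgroup of $N/H$. Hence $\fr\subset\fa_c$, and (c) follows.
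\end{proof}

\subsection{The torus action on the slice}
Call a real function, defined off a divisor, \emph{logarithmic} if near every point of the manifold it has the form $\sum c_j\log|f_j|$, with $c_j\in\R$ and $f_j\not\equiv0$ holomorphic.

\begin{lemma}\label{log}
Let $T^\C$ act on a compact connected complex manifold $F$. Let $u_1,\dots,u_k$ be logarithmic functions with $u_j(ty)=u_j(y)+\lambda_j(t)$, where the homomorphisms $\lambda_j\colon T^\C\to\R$ are linearly independent. Then $F$ contains a nonempty invariant closed analytic subset of complex codimension at least $k$.
\end{lemma}
\begin{proof}
The union of the singular divisors of the $u_j$ is invariant. After equivariant blow-ups we may assume that it has simple normal crossings. Let $C$ be a component of a nonempty intersection $\bigcap_{i\in I}D_i$ of its components, with $|I|$ as large as possible; if the divisor is empty, take $C=F$. Then $C$ is compact and invariant, and it meets no other $D_i$.

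Suppose $|I|<k$. Then some nontrivial linear combination $u$ of the $u_j$ has coefficient zero along every $D_i$, $i\in I$. It is pluriharmonic near $C$, and hence constant on $C$. The corresponding combination of the $\lambda_j$ must then vanish, a contradiction. So the image of $C$ in $F$ is the required subset.
\end{proof}

\begin{proposition}\label{maximal}
Suppose that $\delta(M,K)\le1$ or that $H^{0,1}_\F(M)=0$. Then the action of $\widetilde T$ on $Y$ is maximal.
\end{proposition}
\begin{proof}
It suffices to find a nonempty invariant closed analytic subset of complex codimension at least $\ell$ in $Y$. Indeed, $\dim\widetilde T=\dim Y-\ell$, while an orbit in such a subset has dimension at most $\dim Y-2\ell$. Its stabiliser then has dimension at least $\ell$.

\emph{Case 1: $\delta(M,K)\le1$.} By Remark~\ref{lift}, Proposition~\ref{local} applies to $M'$; let $x\in M'$ and $G_1$ be as there. For $g$ in a nonempty Zariski open subset of $G$, stable under left multiplication by $B$, two things hold: $\fb+\Ad(g)\fg_1=\fg$, and $B\cap gG_1g^{-1}$ has an open orbit in the normal space to $Gx$ at $gx$. Since $G\pi(x)$ meets $W^\circ$, we can choose such a $g$ with $z=gx\in Z'$.

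Then $\fg z=\fb z=\fp_uz\oplus\ft^\C z$, so the normal space is $V=T_zZ'/\ft^\C z$. Put $v=\dim_\C V$. The algebraic group $B\cap gG_1g^{-1}$ fixes $z$, so it lies in $T^\C U_L$. The group $U_L$ acts trivially on $Z'$, as it fixes the dense subset $T^\C y_0$. Projecting to $T^\C$, we obtain a subtorus $S\subset T$ that fixes $z$ and whose $v$ weights on $V$ are linearly independent. The component $F$ of $Y^S$ through $z$ therefore has complex codimension $v$, and $\Gamma z$ is open in $F$.

We claim that $\Gamma_z\cong(\C^\times)^v$. The group $\Gamma_z$ acts diagonally on $V$, and already $S^\C$ maps onto $(\C^\times)^v$. Suppose $\gamma\in\Gamma_z$ acts trivially on $V$. Take coordinates $(a,w_1,\dots,w_v)$ at $z$ that linearise $S$, with $F=\{w=0\}$. Since $\gamma$ commutes with $S$ and fixes $F$ pointwise, and the weights are independent, $\gamma$ has the form
\[
 (a,w)\mapsto(a,c_1(a)w_1,\dots,c_v(a)w_v).
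\]
The eigenvalues $c_j(a)$ are constant along $\Gamma z$, because $\Gamma$ is abelian. So they equal $1$, and $\gamma=1$. This proves the claim.

Let $Q$ be the identity component of the normaliser of $\fg_z$. By Proposition~\ref{local}(a), $\pi(Qz)$ is a compact orbit of an algebraic torus in $W$, hence a point. Thus $B\cap Q\subset T^\C U_L$. From $\fg=\fb+\fg_z$ we get $\fq z=(\fb\cap\fq)z=(\ft^\C\cap\fq)z$. So $(T^\C\cap Q)^0$ is transitive on the compact torus $Qz$.

Put $k=\dim_\C T^\C/(T^\C\cap Q)$. We have filtered $\Gamma$ by subgroups whose successive quotients are $(\C^\times)^v$, a compact group, and a quotient of $(\C^\times)^k$. Since $\ell$ is the dimension of the space of continuous homomorphisms $\Gamma\to\R$, it follows that $\ell\le v+k$.

The map $y\mapsto\fg_y$ on $\Gamma z$ is meromorphic on $F$, as in Construction~\ref{slice}. Its image is a $T^\C$-orbit of complex dimension $k$. Ratios of Pl\"ucker coordinates in a weight basis therefore give $k$ nonzero meromorphic eigenfunctions on $F$ with independent weights. Apply Lemma~\ref{log} to the logarithms of their absolute values. The resulting subset has complex codimension at least $v+k\ge\ell$ in $Y$.

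\emph{Case 2: $H_\F^{0,1}(M)=0$.} Let $\lambda\colon\Gamma\to\R$ be a continuous homomorphism. It defines a pluriharmonic function $u(p\gamma y_0)=\lambda(\gamma)$ on the open $B$-orbit $\Omega=P_u\times\Gamma y_0\subset M$. This function is $\oR$-invariant and changes by constants under $B\times A$. We show that it is logarithmic on $M$. Its pullback to $Y$ is then logarithmic, and Lemma~\ref{log} with $k=\ell$ completes the proof.

Cover $M$ by small foliation charts $U_a$. On a transversal ball, the first homology of the part lying in $\Omega$ is generated by loops around the hypersurface components $\{f_j=0\}$ of the complement. The periods of $\partial u$ are purely imaginary. Hence
\[
 u=\sum_j c_j\log|f_j|+\operatorname{Re}g_a\quad\text{on }U_a\cap\Omega,
\]
with $c_j\in\R$ and $g_a$ holomorphic on $U_a\cap\Omega$. Each $c_j$ is determined by a period, so it depends only on the corresponding irreducible component of $M\setminus\Omega$. These components are invariant under $B\times A$.

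It follows that $\operatorname{Re}(g_b(ty)-g_a(y))$ extends pluriharmonically, as a function of $(t,y)\in A\times M$, to the set where $y\in U_a$ and $ty\in U_b$. So $g_b(ty)-g_a(y)$ extends holomorphically there. Glue the $g_a$ by a partition of unity and average over $\oR\subset A$. This gives an $\oR$-invariant function $\tilde g$ on $\Omega$ such that each $\tilde g-g_a$ extends smoothly to $U_a$.

The form $\db\tilde g$ extends to a smooth $\db$-closed basic form on $M$. By assumption it equals $\db\varphi$ with $\varphi$ smooth on $M$. Then $g=\tilde g-\varphi$ is holomorphic on $\Omega$, and $u'=u-\operatorname{Re}g$ is logarithmic on $M$.

For $b\in B$ the function $u'\circ b-u'$ is pluriharmonic on all of $M$, hence constant. So $g\circ b-g$ is constant too, and it defines a holomorphic homomorphism $B\to\C$. Such a homomorphism is trivial, since $B/[B,B]$ is an algebraic torus. Thus $g$ is constant and $u$ is logarithmic.
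\end{proof}

\subsection{Blowing up to a transversely K\"ahler foliation}
Assume that $\widetilde T$ acts maximally on $Y$. By Ishida's classification~\cite{Is}, in the form recalled in~\cite[\S5]{KP}, $Y$ is the quotient of a nonsingular toric variety by a complex subgroup of $\widetilde T^\C$ acting freely and properly. The fan of this variety projects isomorphically onto a complete simplicial fan $\Sigma$ in $\tilde\ft/\fr\cong\R^\ell$. Let $a_i$ be the images of the primitive generators, and $D_i\subset Y$ the corresponding invariant divisors. The $\Gamma$-orbits correspond to the cones of $\Sigma$, and the orbits of maximal cones are single leaves. We identify cones with sets of indices.

Let $x\colon\Gamma y_0\to\Gamma/\widetilde T\cong\R^\ell$ be the projection. For a maximal cone $\sigma$ write $x=\sum_{i\in\sigma}x_i^\sigma a_i$. With the usual normalisation of $x$, we have $e^{-x_i^\sigma}=|z_i|$, where the $z_i$, $i\in\sigma$, are transverse holomorphic coordinates defined locally on the chart of $\sigma$, and $D_i=\{z_i=0\}$. Explicitly, $z_i$ is the $i$th coordinate of the affine toric chart multiplied by a monomial, with real exponents, in the invertible coordinates.

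\begin{lemma}\label{potential}
If $\Sigma$ is polytopal, there are real numbers $c_i$ and a $\widetilde T$-invariant function $\varphi$ on $\Gamma y_0$ with the following property. For local equations $f_i$ of the $D_i$, the function $\varphi+\sum c_i\log|f_i|$ extends smoothly, and its Levi form is positive on $TY/T\F$.
\end{lemma}
\begin{proof}
Polytopality gives linear functions $b_\sigma$, indexed by the maximal cones, and numbers $c_i$ such that $b_\sigma(a_i)\le c_i$, with equality exactly when $i\in\sigma$. For small $\varepsilon>0$ put
\[
 \psi_\sigma=b_\sigma(x)+\varepsilon\sum_{i\in\sigma}\log\bigl(1+e^{-2x_i^\sigma}\bigr).
\]
Let $y$ lie in the orbit of a cone $\tau$, and set $t_i=-\log|f_i|$ for $i\in\tau$. Near $y$, the function $x-\sum_{i\in\tau}t_ia_i$ is pluriharmonic.

Consider $\psi_\sigma-\sum_{i\in\tau}c_it_i$. If $\sigma\supset\tau$, it is smooth near $y$, with the transversely positive Levi form of $\varepsilon\sum\log(1+|z_i|^2)$. If $\sigma\not\supset\tau$, it is at most
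\[
 \sum_{i\in\tau\setminus\sigma}\bigl(b_\sigma(a_i)-c_i+C\varepsilon\bigr)t_i+O(1),
\]
where $C$ depends only on the marked fan. For small $\varepsilon$ this tends to $-\infty$ at $y$.

Let $\varphi$ be a regularised maximum of the $\psi_\sigma$. The regularised maximum is smooth, convex and nondecreasing. It commutes with adding the same number to all arguments, and it ignores arguments far below the largest one. So $\varphi$ has the required property.
\end{proof}

\begin{proposition}\label{kahler}
Suppose that $\widetilde T$ acts maximally on $Y$. Then $\F$ is a Fujiki foliation. The group $\widetilde K=K\times A_c$ acts on $M$ with defect zero, and its maximal torus $T\times A_c$ has a fixed leaf.
\end{proposition}
\begin{proof}
By~\cite[Theorem~4.9]{KP}, every complete marked simplicial fan becomes polytopal after a sequence of stellar subdivisions. A stellar subdivision at $\tau$ is the blow-up of $Y$ along $\bigcap_{i\in\tau}D_i$. We transfer it to $M'$.

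By Lemma~\ref{centre}(a), if $D_i$ meets $Z'$, then the closure $\widehat D_i$ of $P_u\times(D_i\cap Z')$ is an irreducible component of $M'\setminus O$. So it is invariant under $G\times A$. If the centre of the blow-up misses $Z'$, we leave $M'$ unchanged. Otherwise we blow up $\bigcap_{i\in\tau}\widehat D_i$, which is smooth because the translates of $P_u\times Z'$ cover $M'$. After finitely many steps we may assume that $\Sigma$ is polytopal.

Extend the function $\varphi$ of Lemma~\ref{potential} to $P_u\times\Gamma y_0$ by $P_u$-invariance. Choose a finite cover of $W$ by translates $gW^\circ$ and a subordinate partition of unity $\rho_g$. Put
\[
 \Phi=\sum_g(\rho_g\circ\pi)\,(\varphi\circ g^{-1}).
\]
Since the $\widehat D_i$ are $G$-invariant, all the functions $\varphi\circ g^{-1}$ have the same logarithmic terms along them. Hence $\ddb\Phi$ extends from $O$ to a smooth closed form $\omega_1$ on $M'$. It is basic, since $\Phi$ is $\oR$-invariant.

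On $\Ker d\pi$ the derivatives of the $\rho_g\circ\pi$ do not contribute to $\omega_1$. There $\omega_1$ is a convex combination of translates of the Levi form from Lemma~\ref{potential}, so it is positive on $\Ker d\pi/T\F$. Let $\omega_W$ be a K\"ahler form on $W$. By compactness, $\omega_1+C\pi^*\omega_W$ is transversely K\"ahler for large $C$. Thus $\F$ is a Fujiki foliation.

Let $w\in Z$ lie in a closed $G$-orbit of $W$. Then $P_u\times T^\C w$ is the open $B$-orbit of a flag variety, which is an affine space, so $w$ is fixed by $T^\C$. The compact $\Gamma$-invariant set $\pi^{-1}(w)\subset Y$ contains the orbit of a maximal cone. This orbit is a leaf fixed by $T\times A_c$. At its points the isotropy group of $\widetilde K$ has rank at least $\rk\widetilde K-\dim\fr$.

Finally, $O\to G/N$ is a principal bundle with abelian structure group $N/H$. Let $K_\circ$ be the isotropy group of a principal point of $G/N$. Then $K_\circ\times A_c$ acts on the fibre over this point by translations, through a compact group with identity component $A_c$. Hence $\widetilde K_*$ is locally isomorphic to $K_\circ$. Lemma~\ref{complexity} for $G/N$ and Lemma~\ref{centre}(c) give
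\[
 \dim M/\widetilde K+\rk\widetilde K_*=\rk K+\dim A-\dim A_c=\rk\widetilde K-\dim\fr .
\]
So $\delta(M,\widetilde K)=0$.
\end{proof}

\section{Manifolds with actions of defect at most one}

\begin{thm}\label{main}
Let $M$ be a compact connected complex manifold with canonical foliation $\F$. The following are equivalent:
\begin{itemize}
\item[(a)] some compact connected Lie group acts on $M$ with defect at most one;
\item[(b)] a maximal compact connected subgroup of $\Aut(M)$ acts with defect zero;
\item[(c)] $M$ is spherical and $H^{0,1}_\F(M)=0$;
\item[(d)] $M$ is spherical and $H^{p,q}_\F(M)=0$ for all $p\ne q$.
\end{itemize}
Under these conditions $\F$ is a Fujiki foliation, and there is a Hodge decomposition
\[
 H^k_\F(M)=\bigoplus_{p+q=k}H^{p,q}_\F(M).
\]
\end{thm}
\begin{proof}
Assume (a) or (c). Then $M$ is spherical, by Proposition~\ref{local}(c) in the first case. By Propositions~\ref{maximal} and~\ref{kahler}, the foliation $\F$ is Fujiki, so it has a Hodge decomposition. Moreover, the image of $\widetilde K$ in $\Aut(M)$ contains $\oR$, acts with defect zero, and its maximal torus has a fixed leaf. Theorem~\ref{general} gives $d=0$, and hence (d).

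Clearly (d) implies (c), and (b) implies (a). If (c) holds, then $M$ remains spherical when $K$ is replaced by a maximal compact connected subgroup of $\Aut(M)$ containing its image. For this choice, the image of $K\times A_c$ is $K$ itself. So Propositions~\ref{maximal} and~\ref{kahler} give (b).
\end{proof}

Let $M$ satisfy these conditions, and let $T$ be a maximal compact torus of $\Aut(M)$. The last step of the proof and Theorem~\ref{general}(c) show that $M^\ft$ is a nonempty finite union of compact leaves $L_1,\dots,L_m$. Put $v_i=\int_{L_i}\chi$. For $x\in L_i$ we have $\ft_x\cong\ft/\fr$. Thus $H^*_T(L_i)=\cS$, and the isotropy weights at $L_i$ are linear forms in $\cS$.

The congruences in the next theorem are modelled on those of Brion~\cite{Bri} for projective spherical varieties and of Goldin and Holm~\cite{GH} for Hamiltonian actions. The volumes $v_i$ enter as in the localisation formula of~\cite{GNT}.

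\begin{thm}\label{ring}
Let $M$ satisfy the conditions of Theorem~\ref{main}. There is an isomorphism of algebras
\[
 H^{*,*}_\F(M)\cong H_T^*(M)/J,
\]
under which the classes of degree $2p$ have bidegree $(p,p)$.

For each nonzero $\alpha\in(\ft/\fr)^*$, every component $C$ of $M^{\Ker\alpha}$ has transverse dimension at most two. Restriction to the fixed leaves identifies $H_T^*(M)$ with the ring of tuples $(f_1,\dots,f_m)\in\cS^m$ such that, for all $\alpha$ and $C$:
\begin{itemize}
\item[(i)] $f_i\equiv f_j\pmod\alpha$ whenever $L_i,L_j\subset C$;
\item[(ii)] $\sum_{L_i\subset C}v_if_i/e_i\in\cS$ whenever $C$ has transverse dimension two, where $e_i$ is the product of the two weights normal to $L_i$ in $C$.
\end{itemize}
\end{thm}
\begin{proof}
The first assertion follows from Theorems~\ref{general}(b) and~\ref{main}.

For the rest we use the method of Chang and Skjelbred. Let $\cS_\alpha$ be obtained from $\cS$ by inverting all real linear forms not proportional to $\alpha$. By the localisation theorem~\cite[Chapter~III]{Hs}, the restriction $H_T^*(M)\to H_T^*(M^{\Ker\alpha})$ becomes an isomorphism over $\cS_\alpha$. The restriction to $\cS^m$ becomes an isomorphism once all nonzero real linear forms are inverted. Since $H^*_T(M)$ is free, it embeds in $\cS^m$ and is the intersection of its localisations over the $\cS_\alpha$. (If $\ft=\fr$, then $M=L_1$ and there is nothing to prove.) Hence a tuple lies in $H_T^*(M)$ if and only if, for every $\alpha$ and $C$, its entries indexed by the leaves in $C$ come from $H^*_T(C)$.

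Fix $\alpha$ and $C$. Let $d$ be the transverse dimension of $C$, and $k$ the number of fixed leaves in it. The subspace $\fs=\Ker\alpha\cap\ft_y$ is the same for all $y\in C$, and it acts trivially on $C$. Choose a complement to $\fs$ in $\ft$ that contains $\fr$. This splits the Cartan complex and gives
\[
 \cS=\C[\fs]\otimes\C[\alpha],\qquad H_T^*(C)=\C[\fs]\otimes E
\]
for a graded $\C[\alpha]$-module $E$. Since $H_T^*(C)$ has no torsion over $\cS_\alpha$, the module $E$ is free. So $E$ is a submodule of $\C[\alpha]^k$ of rank $k$, and $E/\alpha E=H^*_\F(C)$. In particular $k\ge1$.

We show that $d\le2$. Assume $d>0$ and take $x$ on a fixed leaf in $C$. Then $\fs\subset\ft_x$ is the kernel of a weight, so it is the Lie algebra of a torus $S$ of dimension $\dim T-\dim\fr-1$. Apply Proposition~\ref{local}(b) at $x$ to a maximal compact connected group $K\supset T$. The component of $X^S$ through $x_0$ has complex dimension $d+\dim\fr$.

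A Borel subgroup $B\supset T^\C$ has finitely many orbits in the spherical variety $X$, by the theorem of Brion and Vinberg~\cite[\S6]{Ti}. So one orbit contains an open subset of this component. At a point $y$ of this subset, the tangent space of the component lies in $(\fb y)^S=\fb^Sy$. Roots vanish on $\fr$, and $\fs+\fr$ is a hyperplane in $\ft$, so at most one positive root vanishes on $\fs$. Therefore
\[
 d+\dim\fr\le\dim_\C\fb^S-\dim S\le\dim T+1-\dim S=\dim\fr+2 .
\]

It remains to determine $E$. By Poincar\'e duality, $H^*_\F(C)$ is one-dimensional in degrees $0$ and $2d$, and it vanishes above $2d$. Hence $E^0$ consists of the constant tuples, and $E^{2j}=\alpha^j\C^k$ for $j\ge d$. For $d\le1$ this is condition (i).

For $d=2$, the space $E^2$ is a hyperplane in $\alpha\C^k$. Lift $\int_{C/\F}$ to a $\C[\alpha]$-linear map $I\colon E\to\C[\alpha]$ of degree $-4$. The equivariant Thom class $\tau_i$ of $L_i\subset C$ restricts to $e_i$ on $L_i$, up to a universal constant, and to zero on the other fixed leaves. Near $L_i$ we may take $\chi$ to be pulled back from $L_i$, and integration along the fibres gives $I(\tau_i)=v_i$. So $I(f)$ is a constant nonzero multiple of $\sum v_if_i/e_i$. This vanishes on $E^0$ and $E^2$ for degree reasons, and so it is the equation of the hyperplane $E^2$. Thus (i) and (ii) describe $H_T^*(C)$.
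\end{proof}

\begin{rmk}
A torus acting maximally is a maximal compact torus of $\Aut(M)$, by Lemma~\ref{bredon}. In this case $H^*_T(M)$ is the equivariant cohomology of a nonsingular toric variety, that is, the Stanley--Reisner ring of its fan. Theorem~\ref{ring} then reduces to~\cite[Theorem~5.1]{KP}.

The class in Theorem~\ref{main} is closed under products and under blow-ups along $K$-invariant complex submanifolds. It contains all compact complex manifolds of cohomogeneity at most one. By Lemma~\ref{complexity} and Borel's fixed point theorem, it also contains all smooth complete spherical varieties. Unlike in the torus case, the algebra $H_\F^{*,*}(M)$ need not be generated in bidegree $(1,1)$, as the Grassmannian of planes in $\C^4$ shows.
\end{rmk}

\begin{example}\label{sharp}
Let $M_0$ be the Hopf surface defined by the contraction $\gamma(z,w)=(\frac z2+w,\frac w2)$. Its connected automorphism group is the centraliser of $\gamma$ in $GL_2(\C)$ modulo $\langle\gamma\rangle$. This is the quotient of $\C^2$ by the subgroup generated by $(2\pi i,0)$ and $(-\log2,2)$, so it is isomorphic to $(\C^\times)^2$. It has an open orbit, its compact torus acts with cohomogeneity two, and $\fr=0$.

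For every $k\ge0$, the manifold $M_0\times\C P^k$ is therefore spherical and has a torus action of defect at most two. Its canonical foliation is the foliation by points, and $b_1=1$. So there is no Hodge decomposition. Thus the bound in Theorem~\ref{main}(a) cannot be raised, even for tori, and the vanishing condition in (c) cannot be dropped.
\end{example}

\section{Dolbeault cohomology of manifolds with actions of defect at most one}
Models of the following kind were obtained in~\cite{IK} for transversely K\"ahler central foliations, and in~\cite[Theorem~6.1]{KP} for moment-angle manifolds. Let $\fr^*\otimes\C=W^{1,0}\oplus W^{0,1}$ be the decomposition into complex linear and antilinear forms. Since $\fr^*=\ft^*/(\ft/\fr)^*$, the map $H^2(BT)\to H_T^2(M)$ induces a linear map
\[
 c\colon\fr^*\otimes\C\to H^*_T(M)/J .
\]

\begin{thm}\label{model}
Let $M$ satisfy the conditions of Theorem~\ref{main}. Then $(\Omega^{*,*}(M),\db)$ is connected by quasi-isomorphisms of differential bigraded algebras to
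\[
 \bigl(H_T^*(M)/J\otimes\Lambda(W^{1,0}\oplus W^{0,1}),\ d_M\bigr),
\]
where $d_M=c$ on $W^{1,0}$, and $d_M$ vanishes on $W^{0,1}$ and on $H_T^*(M)/J$.
\end{thm}
\begin{proof}
The representation of $\exp\fr$ on $H^{*,*}(M)$ is holomorphic and bounded, hence trivial. So the Dolbeault cohomology is computed by the subalgebra of invariant forms
\[
 \Omega^{*,*}(M)^{\oR}=\Omega_\F^{*,*}(M)\otimes\Lambda(\theta_j,\bar\theta_j).
\]
Since $H^{0,2}_\F(M)=0$, we can change the $\theta_j$ by basic $(1,0)$-forms so that $\db\bar\theta_j=0$. Then $\db\theta_j=d\theta_j$. By Cartan's theorem, the class of this form is the value of $c$ on $\theta_j|_\fr\in W^{1,0}$, up to a universal nonzero factor that we absorb into the generators.

Let $\mathcal A\subset\Omega_\F^{*,*}(M)$ be the subalgebra spanned by all forms of bidegree $(p,q)$ with $q<p$ and by the $\db$-closed forms with $q=p$. Passing to the cohomology class of the diagonal part is a morphism of differential bigraded algebras $\mathcal A\to H^{*,*}_\F(M)$. By Theorem~\ref{main}(d), this morphism and the inclusion of $\mathcal A$ are quasi-isomorphisms. Since $d\theta_j\in\mathcal A$, both extend to the tensor products with $\Lambda(\theta_j,\bar\theta_j)$. The finite filtration by exterior degree shows that they remain quasi-isomorphisms. Now apply Theorem~\ref{ring}.
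\end{proof}

\end{document}
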